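\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{crl}{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\fl}{fl}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{The number of flag orbits of a convex polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study which integers $k$ occur as the number of flag orbits of a convex
$d$-polytope, under either its symmetry group or its automorphism group.
For large $d$ and $2\le k\le d^2/2-O(d)$, the value $k$ occurs precisely when
$k\ge d-2$ and $k\equiv-1,0,1$ or $2$ modulo $d-1$.
For $d\ge4$, every $k\ge(d^3+3d^2)/2$ occurs.
Between these ranges an approximate congruence persists, and we find the number
of values that occur up to a constant factor.
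In particular, the largest value that does not occur has order $d^3$.
\end{abstract}
\maketitle

\section{Introduction}
We ask how many flag orbits a convex polytope of a given dimension can have.
We begin with the terminology.

A \emph{$d$-polytope} will always be a convex polytope of dimension $d$.
Its faces, including the empty face and the polytope itself, form a lattice,
and a \emph{flag} is a maximal chain in this lattice.
The isometries preserving a polytope $P$ form its \emph{symmetry group} $G(P)$,
a subgroup of the \emph{automorphism group} $\Gamma(P)$ of the lattice.
We call $P$ \emph{$k$-orbit} if $G(P)$ has $k$ orbits on the flags, and
\emph{combinatorially $k$-orbit} if $\Gamma(P)$ has.
The case $k=1$ is that of the regular polytopes.

Matteo \cite{two} proved that there is no two-orbit $d$-polytope with $d\ge4$,
and in \cite{combtwo} that there is no combinatorially two-orbit one either.
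His dissertation \cite{thesis} carries the classification on to three flag
orbits, which occur only up to dimension eight.
These gaps come from convexity: abstract polytopes of rank $d$ with $k$ flag
orbits exist for all $d,k\ge3$ \cite[Corollary 5.9]{HM}.
Cunningham and Pellicer \cite[Problems 26 and 27]{CP} ask for all pairs $(k,d)$
that are realized by convex polytopes, in the combinatorial and in the geometric
sense.

We shall see that the missing value $k=2$ is the start of a periodic pattern of
gaps, which lasts until $k$ has order $d^3$ and then stops.
Below, $A$ and all implied constants are absolute.

\begin{thm}\label{thm:few}
There is a constant $A$ such that, for all sufficiently large $d$ and
$2\le k\le d^2/2-Ad$, the following are equivalent:
\begin{enumerate}
\item there is a $k$-orbit $d$-polytope;
\item there is a combinatorially $k$-orbit $d$-polytope;
\item $k\ge d-2$, and $k\equiv-1,0,1$ or $2\pmod{d-1}$.
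\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cong}
If a $d$-polytope with $d\ge2$ is $k$-orbit or combinatorially $k$-orbit, then
$2k$ differs from a multiple of $d-1$ by $O(1+k/d^2)$.
\end{thm}

\begin{thm}\label{thm:many}
If $d\ge4$ and $k\ge(d^3+3d^2)/2$, there is a $k$-orbit $d$-polytope $P$ with
$G(P)=\Gamma(P)$.
\end{thm}

\begin{crl}\label{crl:count}
In both the geometric and the combinatorial sense, for large $d$, the largest
integer that is not the number of flag orbits of a $d$-polytope is $\Theta(d^3)$.
For $d\le n\le d^3$, the number of values $k\le n$ that occur is
$\Theta(n/d+n^2/d^3)$.
\end{crl}

Section~\ref{sec:mirrors} shows that a polytope with at most $d^3$ flag orbits
has many reflections. Section~\ref{sec:middle} uses them to show that its faces
of middle dimension repeat one fixed pattern.
The number of flag orbits is then the value at $d$ of a polynomial, and
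Theorem~\ref{thm:cong} comes from estimating that polynomial at $1$.

\section{Preliminary Facts}
Let $P$ be a $d$-polytope with $d\ge3$.
We write $E\wedge F$ and $E\vee F$ for the meet and join of faces.
For $E<F$, the \emph{section} $F/E$ is the interval between them, a polytope of
dimension $\dim F-\dim E-1$.
We write $\fl(Q)$ for the number of flags of a polytope $Q$.

The \emph{ranks} of a flag $\Phi=(F_{-1},\dots,F_d)$ are $0,\dots,d-1$.
The other flag that agrees with $\Phi$ outside rank $i$ is $\Phi^i$, and
$\Phi^{i,j}$ means $(\Phi^i)^j$.
The \emph{flag graph} joins $\Phi$ to $\Phi^i$ by an edge of rank $i$.
The edges of two given ranks form cycles, which we call \emph{basic}.
A basic cycle has length $4$ if its ranks are not consecutive.
For ranks $i,i+1$ it has length $2p_i(\Phi)$, where $p_i(\Phi)\ge3$ is the number
of sides of $F_{i+2}/F_{i-1}$.
Since the boundary of $P$ is a sphere, the flag graph becomes simply connected
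when its basic cycles are filled in.

The flags containing a given chain are connected by edges of the ranks missing
from the chain, and an automorphism fixing a flag is trivial \cite[2A]{ARP}.
So an automorphism that changes $\Phi$ only in ranks $i,\dots,j$ acts trivially on
$F_{i-1}$ and on $P/F_{j+1}$, and has the same effect on every flag containing
$F_{i-1},\dots,F_{j+1}$. We refer to this as \emph{locality}.

Fix a group $G\le\Gamma(P)$.
If $s\Phi=\Phi^i$ with $s\in G$, we call $s$ a \emph{reflection}, and the
\emph{mirror} of $\Phi$ in rank $i$. We then call $i$ a \emph{mirror rank} of
$\Phi$, and the edge from $\Phi$ to $\Phi^i$ a \emph{mirror edge}.
Let $W$ be the group generated by the reflections.
Deleting the mirror edges splits the flag graph into \emph{chambers}.
Fix a chamber $\cC$, let $H$ be its stabilizer in $G$, and let $S$ be the set of
mirrors of its flags.

A \emph{corner} is an arc of a basic cycle that lies in $\cC$ and is flanked at
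both ends by mirror edges. If it has $q$ flags and the two mirrors are $s,t$,
then the cycle has length $2q\cdot\operatorname{ord}(st)$.
The corner is \emph{flat} if $s=t$.
A face or a chain is \emph{dominant} if it belongs to a flag of $\cC$.

The first claim is a form of the classical theory of reflection groups on simply
connected spaces \cite[\S5.3]{Cox}, \cite{Davis}, which is also used in
\cite{combtwo}.

\begin{clm}\label{cox}
\begin{enumerate}
\item $(W,S)$ is a Coxeter system, and each flag is $w\Phi$ for a unique $w\in W$
and $\Phi\in\cC$. The flag orbits of $G$ correspond to the orbits of $H$ on $\cC$.
\item Mirror edges at $\cC$ with the same mirror are connected by a sequence of
flat corners.
\item Each $W$-orbit of chains has exactly one dominant member.
The flags of $\cC$ containing a dominant chain are connected in $\cC$ by edges of
the missing ranks, and their mirrors in those ranks generate its stabilizer in $W$.
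\end{enumerate}
\end{clm}
\begin{proof}
Take one involutory generator for each class of mirror edges at $\cC$ under the
equivalence generated by flat corners. For each corner, impose the relation that
the product of its two generators has the same order as it has in $W$.
This defines a Coxeter group $\widetilde W$ mapping to $W$.
Make $\widetilde W\times\cC$ a graph by setting $(w,\Phi)^i=(w,\Phi^i)$ for a
non-mirror rank, and $(w,\Phi)^i=(ws,\Phi)$ for a mirror edge of class $s$.
This is a connected cover of the flag graph in which all basic cycles lift to
closed cycles. So it is the flag graph, which gives (a) and (b).

Let a chain lie in $\Phi\in\cC$. Let $\cC'$ be the set of flags reached from
$\Phi$ inside $\cC$ by edges of the missing ranks, and $S'$ the set of their
mirrors in those ranks. The flags containing the chain are then exactly those of
$\gen{S'}\times\cC'$, and (c) follows.
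\end{proof}

We call the elements of $S$ \emph{nodes}; two are \emph{adjacent} if they do not
commute. The mirrors of one flag are distinct, and two of them are adjacent
exactly when their ranks are consecutive.
We use the classification of finite Coxeter groups \cite{Hum}. In particular, the
diagram has no cycle, and a component with at least nine nodes has type $A$, $B$
or $D$.

By (c), sending each face to its dominant representative preserves order and
dimension. Hence chains of dominant faces are dominant, and so are meets and joins
of dominant faces.
For dominant $E<F$, let $S(F/E)$ be the set of mirrors, in the ranks strictly
between $E$ and $F$, of the flags of $\cC$ through $E$ and $F$.
Every face of $F/E$ is the image of a dominant one under $\gen{S(F/E)}$. Put
\[
J^-(F)=S(F/\emptyset),\qquad J^+(F)=S(P/F).
\]
The following facts come from (c) and locality.
The sets $J^-(F)$ and $J^+(F)$ are disjoint, commute with each other, and together
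consist of the nodes fixing $F$.
The first acts trivially on $P/F$ and the second on $F$.
As $F$ grows, $J^-(F)$ grows and $J^+(F)$ shrinks, and
$S(F/E)=J^+(E)\cap J^-(F)$.

\begin{clm}\label{rank}
Let $Q$ be an $r$-dimensional section between dominant faces.
Then $\abs{S(Q)}\le r$. If $J\subseteq S(Q)$ and $\abs J=r-1$, then $\gen J$ fixes
exactly two proper faces of $Q$.
\end{clm}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
The stabilizer in $\gen{S(Q)}$ of a chain of $j\ge1$ proper faces is then a
parabolic subgroup of Coxeter rank at most $r-j$.
A parabolic subgroup containing the product of a set $J$ of nodes contains $J$,
and so has Coxeter rank at least $\abs J$.

Reflections reverse the orientation of the boundary sphere of $Q$, so a product of
$m$ nodes has Lefschetz number $1+(-1)^{r-1+m}$.
Thus the product of all the nodes of $S(Q)$, or of all but one, fixes a proper
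face, and $\abs{S(Q)}-1\le r-1$.
If $\abs J=r-1$, the product of $J$ has Lefschetz number $2$ and fixes no chain of
two proper faces. By the Hopf trace formula it fixes exactly two proper faces,
and these are fixed by $J$.
\end{proof}

\section{Mirrors}\label{sec:mirrors}
From here to the end of Section~\ref{sec:few}, $d$ is sufficiently large,
$G$ is $G(P)$ or $\Gamma(P)$, and $G$ has $k\le d^3/7$ flag orbits.
We write $\Phi\sim\Psi$ for flags in the same orbit.

Call a rank $i\le d-2$ \emph{linked} in $\Phi$ if $p_i(\Phi)=3$ and
$\Phi^i\sim\Phi^{i+1}$. By locality this depends only on the faces of ranks
$i-1,\dots,i+2$.
A \emph{run} is a maximal interval of ranks all of which, except the last, are
linked. The flags $\Phi^i$ with $i$ in one run lie in one orbit.

\begin{clm}\label{links}
In every flag, all but $O(\log d)$ ranks are linked.
\end{clm}
\begin{proof}
Take blocks of five consecutive ranks, separated by single ranks, and let
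$Q_1,\dots,Q_m$ be the corresponding sections of $\Phi$.
Let $G_1$ be the stabilizer of the faces of $\Phi$ outside the blocks, and $G_j$
its subgroup acting trivially on $Q_1,\dots,Q_{j-1}$.
The number of orbits of $G_j$ on the flags of $Q_j$ is $\fl(Q_j)/[G_j:G_{j+1}]$.
The product of these numbers is $\prod_j\fl(Q_j)/\abs{G_1}\le k$.
So $G_j$ is flag-transitive on $Q_j$ for all but $\log_2k$ values of $j$.
The same holds for the subgroups $G_j'$ acting trivially on $Q_{j+1},\dots,Q_m$.

If both are flag-transitive on $Q_j$, then $\Gamma(Q_j)$ has type $A_5$ or $B_5$.
Its generators $\rho,\rho'$ in the second and third ranks of the block have a
product of order $3$. Lift $\rho$ to $G_j$ and $\rho'$ to $G_j'$.
The commutator of the lifts acts as $(\rho\rho')^2$ on $Q_j$ and trivially on the
other blocks. Hence the second rank of the block is linked.
Six shifts of the blocks account for all but four ranks.
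\end{proof}

Links provide rotations; to obtain reflections we must compare different runs.
Call $j$ \emph{calm} in $\Phi$ if $j-10,\dots,j+10$ are all linked ranks.
Let $e=O(\log d)$ bound the number of ranks of a flag that are not calm.

\begin{clm}\label{push}
Suppose $o,\dots,b-1$ are linked in $\Phi$, where $o\le b-5$.
Let $j\ge b+20$ be calm in $\Phi$ with $\Phi^j\not\sim\Phi^o$, and put
$\Psi=\Phi^{b+1,b+2,\dots,j}$.
\begin{enumerate}
\item The rank $j$ is not calm in $\Psi$.
\item If $b+20\le i\le j-20$, if $i$ is calm in both $\Phi$ and $\Psi$, and if
$\Phi^i\not\sim\Phi^o$, then $\Psi^i\not\sim\Psi^o$.
\end{enumerate}
\end{clm}
\begin{proof}
Denote the faces of $\Phi$ by $F_n$ and those of $\Psi$ by $F_n'$.
They differ only for $b<n\le j$, and $F_n'=F'_{n+1}\wedge F_{n+1}$ for $b\le n<j$.

(a) Suppose $j$ is calm in $\Psi$. Choose $g,h\in G$ with $g\Phi=\Phi^{o,b}$ and
$h\Psi=\Psi^{j+1,j+7}$. On $Q=F_{j+6}/F_{b-4}$ they induce reflections $s$ and $t$.
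Now $s$ moves $F_b'$ and fixes $F_n$ for $n>b$, so by induction it moves $F'_j$.
Since $F_j'=F_{j+1}\wedge tF_{j+1}$, the reflections $s$ and $t$ do not commute.

In the same way, $\Gamma(Q)$ contains mirrors for $\Phi$ in rank $b-1$ and for
$\Psi$ in ranks $j+1,\dots,j+5$. By Claim~\ref{cox} for $\Gamma(Q)$, the elements
$s$ and $t$ lie in an irreducible finite Coxeter group with at least five nodes.
Each has a product of order $3$ with another reflection, so neither is a
coordinate sign change in type $B$. Therefore $st$ has order $3$.
It follows that $(gh)^3\Phi=\Phi^{o,j+7}$, whence
$\Phi^o\sim\Phi^{j+7}\sim\Phi^j$, a contradiction.

(b) Put $\Psi_n=\Phi^{b+1,\dots,n}$. It suffices to prove that
$p_{i-1}(\Psi_{i-2})=3$. For then $\Phi^{i,b+1,\dots,j}=\Psi^{i-1}$, while
$\Phi^{o,b+1,\dots,j}=\Psi^o$, so that $\Psi^i\sim\Psi^{i-1}\not\sim\Psi^o$.

Consider the $4$-polytope $Q=F_{i+2}/F'_{i-3}$ with the group $\Gamma(Q)$, and
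renumber its ranks $0,\dots,3$. For $0\le u\le4$ let $\Omega_u$ be its flag induced
by $\Psi_{i-3+u}$, so that $\Omega_{u+1}=\Omega_u^u$.
In $\Psi_{i-3+u}$, the ranks of $Q$ above $u$ share a run with the rank $i+5$
of $P$, and those below $u-1$ share a run with $i-5$.
So, as in (a), all ranks except perhaps $u-1$ and $u$ are mirror ranks of $\Omega_u$.
If $\Omega_u$ and $\Omega_{u+1}$ are joined by a mirror edge, they have the same
mirror ranks. Then $Q$ is regular, and $p_1(\Omega_1)=p_1(\Omega_0)=3$.

Otherwise the five flags form a chamber. Its nodes are the mirrors $s_1,s_2,s_3$
of $\Omega_0$ and $t_0,t_1,t_2$ of $\Omega_4$, indexed by rank.
The corner $\Omega_1,\Omega_2,\Omega_3$ shows that we need $s_2=t_1$.
We have $s_2\ne t_0$, because $t_0$ and $s_3$ are commuting mirrors of $\Omega_2$.
We have $s_2\ne t_2$, because $s_2$ fixes the facet of $\Omega_0$, and $t_2$ moves
it: $t_2$ fixes the facet of $\Omega_4$ but not the meet of these two facets.
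Dually $t_1\ne s_1,s_3$. There are at most four nodes by Claim~\ref{rank}.
So $s_2\ne t_1$ would force $\{t_0,t_2\}=\{s_1,s_3\}$, giving a cycle in the diagram.
\end{proof}

\begin{clm}\label{mirrors}
In every flag, all but $O(\log^3d)$ ranks are mirror ranks.
\end{clm}
\begin{proof}
Call a run \emph{long} if it has at least $100e^2$ ranks.
A flag has at most $e+1$ runs, so it suffices to show that the ranks in long runs
are mirror ranks.

First, the orbit of $\Phi^i$ is the same for all $i$ in long runs of $\Phi$.
Suppose instead that a long run $[o,b]$ and a higher long run give different
orbits. Let $X$ be the higher run without its lowest $20$ ranks.
Apply Claim~\ref{push}, with $j$ the highest calm member of $X$.
Replace $\Phi$ by $\Psi$ and $b$ by $b-1$, and keep in $X$ only those $i\le j-20$
that are calm in both flags. At most $2e+20$ members are lost, and by (b) the rest
still satisfy $\Phi^i\not\sim\Phi^o$. So this step can be performed $e+1$ times.
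By (a), each step leaves a rank $j$ that is not calm, and later steps do not
affect it. This contradicts the choice of $e$.

We may thus define a map $\sigma$ on flag orbits by $\sigma(G\Phi)=G\Phi^i$, for
$i$ in any long run. Every flag has a run of at least $d/(e+1)$ ranks.
Given a rank $c$, we can therefore choose $i$ with $\abs{i-c}\ge2$ that lies in a
long run of both $\Phi$ and $\Phi^c$. Hence $\sigma$ commutes with $c$-adjacency.
Choosing $i$ away from $j$ shows that $\sigma$ preserves $p_j$.
Fix $\Phi$ and $i$ in a long run. By simple connectivity, the rule
$\gamma(\Phi^w)=\Phi^{i,w}$, for words $w$ in the ranks, is well defined.
It gives $\gamma\in\Gamma(P)$ with $\gamma\Phi=\Phi^i$, which settles the case
$G=\Gamma(P)$.

Suppose $G=G(P)$, and put the centroid of $P$ at the origin.
The centroids of the proper faces of a flag form a basis.
Choosing $i$ different from two given ranks shows that $\sigma$ preserves the Gram
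matrix of this basis. The basis of $\Psi^c$ is determined by its Gram matrix and
the basis of $\Psi$, as the two exchanged vectors lie on opposite sides of the span
of the others. So the orthogonal map taking the basis of $\Phi$ to that of
$\gamma\Phi$ does the same for every flag, and $\gamma\in G(P)$.
\end{proof}

\section{Faces of middle dimension}\label{sec:middle}
Let $\nu\ge1$ bound the number of non-mirror ranks of a flag.
For now $\nu=O(\log^3d)$; we shall improve this to $O(1)$.
Put $\nu'=(\nu+1)(5\nu+1)+\nu$.

\begin{clm}\label{onecomp}
If $Q$ is a section between dominant faces, of dimension $r>\nu'$, then $S(Q)$ has
a component with at least $r-\nu'$ nodes.
\end{clm}
\begin{proof}
We work in $Q$, and take $J^-$ relative to $Q$.
The mirrors of a flag form at most $\nu+1$ paths in the diagram. So it suffices to
show that two distinct components $K_1,K_2$ cannot both have more than $5\nu+1$
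nodes.

Say that a node \emph{drops} at rank $j$ of a flag if it lies in $J^-(F_{j+1})$ but
not in $J^-(F_j)$. If $K_i\cap J^-(F_{j+1})$ is nonempty, it generates a nontrivial
normal subgroup of $\gen{J^-(F_{j+1})}$, which must move some dominant facet of
$F_{j+1}$. We can therefore build a flag from the top so that nodes of $K_1$ and
$K_2$ drop at alternate ranks, until one of the two components is used up.
Say this takes $t$ ranks, and complete the flag in $\cC$.

The mirror in rank $j$ drops at rank $j$, and by Claim~\ref{rank} at most $\nu$
nodes are not mirrors of this flag. So at all but $2\nu$ ranks the mirror exists
and is the only node that drops. Two such ranks among the top $t$ cannot be
consecutive, since mirrors in consecutive ranks are adjacent.
Thus $t\le4\nu+1$, and the exhausted component has at most $t+\nu$ nodes.
\end{proof}

Let $K$ be the component of $S$ with at least $d-\nu'$ nodes.
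Let $M$ be the set of nodes of $K$ whose removal leaves no connected piece with
$d-1-\nu'$ or more nodes. Since $K$ has type $A$, $B$ or $D$, the set $M$ is a path
\[
s_0,s_1,\dots,s_{\ell+1},\qquad \ell\ge d-O(\nu^2),
\]
and $s_1,\dots,s_\ell$ have no neighbors outside $M$.
Applying Claim~\ref{onecomp} to vertex figures and facets shows that
\emph{every node of $M$ fixes every dominant vertex and every dominant facet}.

For $1\le a\le\ell$, let $B_a$ be the poset of dominant faces moved by $s_a$.
Every flag of $\cC$ meets every $B_a$.

\begin{clm}\label{product}
After reversing $M$ if necessary, every $F\in B_a$ has
\[
s_0,\dots,s_{a-1}\in J^-(F),\qquad s_{a+1},\dots,s_{\ell+1}\in J^+(F).
\]
There is a connected poset $B$, and a labeling of the faces in $B_a$ as $(x,a)$
with $x\in B$, such that $(x,a)\le(y,b)$ if and only if $x\le y$ and $a\le b$.
Every dominant face between two labeled faces is labeled.
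The group $H$ acts on the labels through an action on $B$.
\end{clm}
\begin{proof}
The vertices of a dominant face $F$ are the images of its dominant vertices under
$\gen{J^-(F)}$. This has two consequences. A node of $M$ that is neither in
$J^-(F)$ nor adjacent to it fixes all these vertices, and so lies in $J^+(F)$.
Also, no component of $J^-(F)$ is contained in $M$, since it would act trivially
on $F$. The dual statements hold as well.

So if $F\in B_a$, one neighbor of $s_a$ lies in $J^-(F)$ and the other in $J^+(F)$,
and their components extend to the ends of $M$. We get the stated pattern or its
reverse. Comparable faces have the same orientation, and adjacent flags of $\cC$
share a face of some $B_a$. Thus all the orientations agree.
In particular $H$, which preserves $M$, fixes each $s_a$.

For $F\in B_a$ with $a<\ell$, put $F^+=F\vee s_aF$.
Its dominant representative is $wF^+\ge F$ for some $w\in\gen{J^+(F)}$.
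This face is fixed by $ws_aw^{-1}$, which is not in $\gen{S\setminus\{s_a\}}$, so
by Claim~\ref{cox}(c) it is fixed by $s_a$.
Hence it contains $F^+$, and $F^+$ is dominant.

A face that is fixed by $J^+(F)$, and lies in all dominant facets containing $F$,
lies in all facets containing $F$, and hence in $F$.
Now $F^+$ lies in these dominant facets, because $s_a$ fixes them.
It is fixed by $J^+(F)\setminus\{s_{a+1}\}$, which commutes with $s_a$.
As $F^+\not\le F$, we conclude that $F^+\in B_{a+1}$.

Dually, $E^-=E\wedge s_{a+1}E$ lies in $B_a$ for $E\in B_{a+1}$.
The face $(F^+)^-$ contains $F$. It is fixed by $s_{a+1}$, by $s_{a+2}$ (as it lies
in $B_a$), and by the rest of $J^+(F)$, which commutes with $s_{a+1}$.
By the previous paragraph $(F^+)^-=F$, and dually $(E^-)^+=E$.
So $F\mapsto F^+$ is an isomorphism $B_a\to B_{a+1}$ commuting with $H$.
We use these maps to identify each $B_a$ with $B=B_1$.

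If $F\in B_a$ lies in $E\in B_b$, the patterns give $a\le b$. If $a<b$, then $s_a$
fixes $E$, so $F^+\le E$. This gives the stated order.
A dominant face between two labeled faces has $s_0\in J^-$ and $s_{\ell+1}\in J^+$.
These sets commute, so some $s_a$ belongs to neither.
Finally, $B$ is connected because $\cC$ is.
\end{proof}

Write $x\lessdot y$ if $y$ covers $x$. A chain $x_0\lessdot\dots\lessdot x_h$ in $B$
gives $\binom{\ell-1+h}{h}$ saturated chains from $(x_0,1)$ to $(x_h,\ell)$.
Extend them to flags in one fixed way. These flags are distinguished by the number
of their faces in each $B_a$, which $H$ preserves. Hence
\begin{equation}\label{height}
k\ge\binom{\ell-1+h}{h}.
\end{equation}
Since $k\le d^3/7$, the chains of $B$ have at most three elements.

Let $E\le(x,a-10)$ be dominant, possibly empty. Call the section $(x,a)/E$
\emph{rigid} if $E$ lies in no face $(x',a)$ with $x'<x$.
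Rigid sections $E/(x,a)$ are defined dually.

\begin{clm}\label{rigid}
The flags of $\cC$ induce at most two flags of a rigid section $Q=(x,a)/E$.
If there is one, all its ranks are mirror ranks.
If there are two, the lowest rank of $Q$ is the only non-mirror rank, and $S(Q)$
has type $D$; we then call $Q$ \emph{forked}.
In both cases $S(Q)$ is connected and has $\dim Q$ nodes.
\end{clm}
\begin{proof}
Each flag of $\cC$ through $E$ and $(x,a)$ contains $(x,a-9),\dots,(x,a)$.
So the top eight ranks of $Q$ are mirror ranks, with mirrors
$s_{a-8},\dots,s_{a-1}$.
If all ranks of $Q$ are mirror ranks we are done. Otherwise let $c$ be the highest
rank of $Q$ that is not a mirror rank in some such flag $\Phi$.

The flags $\Phi$ and $\Phi^c$ have the same mirrors $u,u',\dots$ in ranks
$c+2,c+3,\dots$. Their mirrors $s,s'$ in rank $c+1$ are different, as
$p_c(\Phi)=2\operatorname{ord}(ss')\ge3$.
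Thus $K$ has type $D$, with branch node $u$ and leaves $s,s'$ attached to it.
It remains to show that $c$ is the lowest rank of $Q$.

Suppose not, and consider the flags of $\cC$ that agree with $\Phi$ outside ranks
$c-1,c,c+1$. They are connected by edges of ranks $c-1$ and $c$, so they share the
mirrors $u$ and $u'$. Each therefore has $s$ or $s'$ as its mirror in rank $c+1$.
None has a mirror in rank $c$, since $u$ is the only neighbor of $s$ and $s'$.
Label each flag of the polyhedron $F_{c+2}/F_{c-2}$ by $s$ or $s'$, according to its
representative in $\cC$. Edges of rank $c$ change the label and edges of rank $c-1$
keep it. So every face of the polyhedron has an even number of sides, and every
vertex has valence $4$. As in \cite[Claim 5]{two}, this contradicts Euler's formula.
\end{proof}

\begin{clm}\label{bounded}
Every flag has $O(1)$ non-mirror ranks.
\end{clm}
\begin{proof}
Let $x\in B$ have height $h\le2$, and let $\Phi\in\cC$ contain $(x,a)$ with
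$a\ge12(h+1)$. We show by induction on $h$ that $\Phi$ has $O(1)$ non-mirror ranks
below $(x,a)$. This and its dual, with $a=\lfloor\ell/2\rfloor$, prove the claim.

If $\Phi$ contains $(x',a')$ with $x'<x$ and $a'\ge a-12$, apply the induction
hypothesis there. Otherwise $\Phi$ contains $(x,a-12),\dots,(x,a)$.
Let $c$ be its highest non-mirror rank below $(x,a)$; we may assume that $c$ exists
and is positive. Then $F_c\le(x,a-12)$, and $(x,a)/F_{c-2}$ is not rigid, by
Claim~\ref{rigid}. So $F_{c-2}\le(x',a)$ for some $x'<x$.
A flag of $\cC$ through $F_0,\dots,F_{c-2}$ and $(x',a)$ has the same non-mirror
ranks as $\Phi$ up to rank $c-3$, and the induction hypothesis applies to it.
\end{proof}

We now repeat the construction of $M$ and $B$ with $\nu=O(1)$. From here on,
\[
\ell=d-O(1),\qquad \abs{S\setminus M}=O(1),\qquad \dim(x,a)=a+O(1).
\]

\section{Counting flags}
Let $n_x(a)$ be the number of saturated chains of dominant faces from $\emptyset$
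to $(x,a)$. For $a\ge2$, Claim~\ref{product} gives
$n_x(a)=n_x(a-1)+\sum_{x'\lessdot x}n_{x'}(a)$.
So there are polynomials $N_x$, of degree at most two, with
$N_x(\dim(x,a))=n_x(a)$ and
\begin{equation}\label{rec}
N_x(i)=N_x(i-1)+\sum_{x'\lessdot x}N_{x'}(i-1).
\end{equation}
Dually, polynomials $N^x(j)$ count the chains from $(x,a)$ to $P$, where
$j=\dim P/(x,a)$. By \eqref{rec} and its dual, the sum $\sum_xN_x(i)N^x(j)$ is
unchanged when $(i,j)$ is replaced by $(i-1,j+1)$. Hence
\[
\sum_{x\in B}N_x(i)N^x(j)=N(i+j+1)
\]
for a polynomial $N$ of degree at most two.
Taking $i=\lfloor d/2\rfloor$ shows that $N(d)=\abs\cC$.
Let $\tau$ be the number of three-element chains in $B$.

\begin{clm}\label{atone}
$N(1)=\sum_xN_x(0)N^x(0)=O(1+\tau)$.
\end{clm}
\begin{proof}
Call a dominant proper face of a section $Q$ \emph{full} in $Q$ if it is fixed by
$\dim Q-1$ nodes of $S(Q)$. By Claim~\ref{rank} and $\abs{S\setminus M}=O(1)$,
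there are only $O(1)$ full faces once we prescribe which nodes of $M$ fix them.
For example, if $x'\lessdot x$ and $x'$ is minimal, then $(x',a)$ is full in
$(x,a)$, by Claim~\ref{rigid}. So each $x$ covers $O(1)$ minimal elements, and
dually is covered by $O(1)$ maximal ones.

\emph{A bound for each term.}
If $x$ is minimal, then $n_x(20)\le2$. Otherwise we claim that
\begin{equation}\label{head}
n_x(20)=O\Bigl(\sum_{x'\lessdot x}n_{x'}(20)\Bigr).
\end{equation}
By the recursion it suffices to bound $n_x(1)$ in this way.
Given a chain $\emptyset=E_{-1}<E_0<\dots<(x,1)$, let $E_j$ be its first face lying
in no $(x',20)$ with $x'<x$. Extend $E_{-1},\dots,E_{j-1}$ to a saturated dominant
chain ending at some $(x',20)$ with $x'\lessdot x$.
The new chain determines the old one up to $O(1)$ choices.
Indeed, $j=O(1)$, and $(x,20)/E_j$ is rigid. So $E_j$ is full in $(x,20)/E_{j-1}$,
and there are at most two ways to continue above $E_j$. This proves \eqref{head}.

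The polynomial $N_x$ takes the values $n_x(18)\le n_x(19)\le n_x(20)$ at three
consecutive bounded arguments, so $N_x(0)=O(n_x(20))$.
By \eqref{head} and its dual,
\[
N_x(0)N^x(0)=O(m(x)),
\]
where $m(x)$ is the number of maximal chains of $B$ through $x$.

Now put $a=\lfloor\ell/2\rfloor$ and write $F_x=(x,a)$.
Call $x$ \emph{special} if it lies in a three-element chain or if $F_x$ is full
in $P$, and \emph{ordinary} otherwise. There are $O(1+\tau)$ special elements, and
each lies in $O(1)$ maximal chains with fewer than three elements. Thus
\begin{equation}\label{special}
\sum_{x\text{ special}}m(x)=O(1+\tau).
\end{equation}

\emph{Ordinary elements.}
Let $y$ be ordinary. By duality assume that $y$ is maximal, and put $i=\dim F_y$
and $L=J^-(F_y)$. The section $P/F_y$ is rigid and $F_y$ is not full, so
$\abs L\le i-1$. Hence $y$ is not minimal.
Each $x<y$ is minimal, so $J^-(F_x)$ has $i-1$ nodes and equals $L$.
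By Claim~\ref{rank} there are at most two such $x$.

Suppose there are two, $x$ and $x'$. We show that $N_y(0)=0$.
The facets $F_x$ and $F_{x'}$ are the only proper faces of $F_y$ fixed by $L$, so
they are disjoint. They contain all the vertices of $F_y$. For if a dominant
vertex $v$ lay in neither, then $F_y/v$ would be rigid, and $L$ would fix $v$.

Let $v$ be a dominant vertex of $F_x$, and put $Q=F_y/v$.
Then $S(Q)=S(F_x/v)$ has $\dim Q-1$ nodes, and it fixes the facet $F_x/v$.
If $E$ is a dominant edge of $F_y$ at $v$ that is not in $F_x$, then $F_y/E$ is
rigid, so $S(Q)$ also fixes $E$. By Claim~\ref{rank}, $Q$ has only one vertex
outside $F_x/v$. It is therefore a pyramid, and $\fl(Q)=i\fl(F_x/v)$.
Summing over the vertices of $F_x$ and $F_{x'}$, and dividing by $\abs{\gen L}$,
gives $N_y(i)=i(N_x+N_{x'})$, where $N_x$ and $N_{x'}$ are constants.
By \eqref{rec}, $N_y$ is linear with slope $N_x+N_{x'}$. So $N_y(0)=0$.

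Thus ordinary elements have degree at most two in the Hasse diagram of $B$, and
only those of degree one contribute to $N(1)$, each by $O(1)$.
Each connected set of ordinary elements contains at most two of these.
As $B$ is connected, a maximal such set is either all of $B$ or is attached to a
special element by an edge, and that edge is a maximal chain.
By \eqref{special}, there are $O(1+\tau)$ ordinary elements of degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
The statement is trivial if $d$ is bounded or $k>d^3/7$, so the work above applies.
Put $f=N/\abs H$. Since $H$ acts freely on $\cC$, we have $f(d)=k$.
For $t\in\{d,d-1,d-2\}$, the number $N(t)$ counts the flags of $\cC$ whose faces in
the ranks from $\lfloor d/2\rfloor$ to $\lfloor d/2\rfloor+d-t$ carry the same
element of $B$. This set is $H$-invariant, so $f(t)$ is an integer.
As $f$ has degree at most two, $2f$ has integer coefficients, and
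\[
2k\equiv2f(1)\pmod{d-1}.
\]
Each three-element chain of $B$ accounts for at least $\binom{\ell+1}2$ flags of
$\cC$, so $\tau/\abs H=O(k/d^2)$. Claim~\ref{atone} now gives $f(1)=O(1+k/d^2)$.
\end{proof}

\section{Few orbits}\label{sec:few}
Here we prove that condition (c) of Theorem~\ref{thm:few} is necessary.
For a suitable $A$, its hypothesis gives $2\le k<\binom{\ell+1}2$.
By \eqref{height}, $B$ has no three-element chain.
Take $12\le a\le\ell-11$, write $F_x=(x,a)$, and let $K_a$ be the component of
$K\setminus\{s_a\}$ containing $s_{a-1}$.

\begin{clm}\label{nofork}
No rigid section $F_x/\emptyset$ or $P/F_x$ is forked.
\end{clm}
\begin{proof}
Suppose $F_x/\emptyset$ is forked. Then $J^-(F_x)=K_a$ has type $D$; let $s,s'$ be
the two leaves at its branch node.
As $B$ is connected, the faces $F_{x'}$ with $x'$ minimal all have the same
dimension. By Claim~\ref{rigid} they all have $J^-(F_{x'})=K_a$.
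Every dominant facet contains one of them, and so is fixed by $K_a$.
Let $\theta$ be the automorphism of $W$ exchanging $s$ and $s'$ and fixing the other
nodes. Then $\gamma(wf)=\theta(w)f$, for $w\in W$ and dominant facets $f$, is a
well-defined permutation of the facets.

The facets containing a dominant face $E$ are the images of the dominant ones under
$\gen{J^+(E)}$. So to prove $\gamma\in\Gamma(P)$, it suffices to find for each
dominant vertex $v$ a dominant vertex $v'$ lying in the same dominant facets, with
$J^+(v')=\theta J^+(v)$.
If $v$ lies in no $F_{x'}$ with $x'$ minimal, then some $F_y/v$ is rigid with
$\abs{K_a}$ nodes. In that case $K_a$ fixes $v$, and we take $v'=v$.

If $v\in F_{x'}$ with $x'$ minimal, let $v'$ be the other dominant vertex of
$F_{x'}$. One of $v,v'$ is fixed by $K_a\setminus\{s\}$ and the other by
$K_a\setminus\{s'\}$, neither is fixed by $K_a$, and $s_a$ fixes both.
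By Claim~\ref{rank}, $K_a$ fixes no proper face of $F_{x'}$, so $F_{x'}$ is the join
of the $\gen{K_a}$-orbit of either vertex.
Hence a dominant facet contains $v$, or $v'$, exactly when it contains $F_{x'}$.
Likewise a node outside $K_a\cup\{s_a\}$ fixes $v$, or $v'$, exactly when it fixes
$F_{x'}$. So $v'$ is as required, and $\gamma\in\Gamma(P)$.

If $G=G(P)$, take unit normals $\alpha,\alpha'$ for $s,s'$ that make equal angles
with a normal for the branch node. The orthogonal reflection in
$(\alpha-\alpha')^\perp$ induces $\theta$ and fixes the normals of the dominant
facets, so it induces $\gamma$. Thus $\gamma\in G$ in both cases.

Let $\Phi\in\cC$ contain $F_x$. Its faces $E$ of positive dimension contain both
dominant vertices of $F_x$, so $s,s'\notin J^+(E)$ and $\gamma$ fixes $E$.
Therefore $\gamma\Phi=\Phi^0$, although $0$ is not a mirror rank of $\Phi$.
This is a contradiction. The dual case is the same, with vertices in place of facet
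normals.
\end{proof}

\begin{clm}\label{path}
The chamber $\cC$ is a path with at least three flags, in which neighboring edges
have consecutive ranks, and $k=\abs\cC$.
\end{clm}
\begin{proof}
Suppose $\Phi\in\cC$ has non-mirror ranks $c$ and $c'\ge c+2$.
By duality we may assume that $F=F_{c+1}$ has dimension at most $d/2$.
Take $a=\lfloor3\ell/4\rfloor$.
By Claim~\ref{nofork}, $F$ lies in no $(x',a)$ with $x'$ minimal.
So $\Phi$ contains $(x,a-10),\dots,(x,a)$ for some $x$ that is maximal and not
minimal, and $(x,a)/F$ is rigid. If this section were forked, $K_a$ would have at
most $\dim(x,a)-2$ nodes. But $K_a$ contains the $\dim(x,a)-1$ nodes of $J^-(x',a)$
for $x'<x$. Thus neither $(x,a)/F$ nor $P/(x,a-1)$ is forked, and $c'$ is a mirror
rank, a contradiction.

So $\cC$ is a path or a cycle whose neighboring edges have consecutive ranks.
If $B$ had one element, Claim~\ref{nofork} would give $k=1$.
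Hence $B$ has a covering pair, and $\cC$ has edges of at least $\ell-1$ ranks.
In particular it contains no basic cycle.
The retraction $w\Phi\mapsto\Phi$ of the flag graph onto $\cC$ therefore folds each
basic cycle onto an arc. By simple connectivity, $\cC$ is a path.
A nontrivial element of $H$ would reverse this path. It would then fix a flag or
make the middle edge a mirror edge, so $H$ is trivial.
\end{proof}

Call an edge of $\cC$ \emph{extreme} if its rank is $0$ or $d-1$, and a \emph{turn}
if it has two neighbors of equal rank. Every extreme edge is a turn or an end edge.
A turn or end edge that is not extreme will be called \emph{exceptional}.
Let there be $X$ extreme edges and $R$ turns, hence $R+2-X$ exceptional edges.

There are $kd-2(k-1)$ mirror edges at $\cC$.
A flat corner has at least two flags, and if it has exactly two, its ranks are not
consecutive. There are at most $(k-1)(d-3)+X$ corners of the latter kind.
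The corners with at least three flags, which we call \emph{long}, are the maximal
subpaths with two alternating ranks; there are $k-2-R$ of them.
Suppose $Z$ of these are not flat. By Claims~\ref{rank} and~\ref{cox}(b),
\begin{align*}
d\ge\abs S&\ge kd-2(k-1)-(k-1)(d-3)-X-(k-2-R-Z)\\
&=d-1+(R+2-X)+Z.
\end{align*}
So there is at most one exceptional edge.
If there is none, the ranks of the edges sweep back and forth between $0$ and $d-1$,
and $k=q(d-1)+2$ for some $q\ge1$.

Suppose there is one. Then all long corners are flat.
To a flag lying on edges of ranks $c$ and $c+1$, attach a sequence of $d-1$ nodes:
its mirrors in ranks below $c$, then the mirror of the long corner of ranks $c,c+1$
through it, then its mirrors in ranks above $c+1$.
To an end flag on an extreme edge, attach its $d-1$ mirrors in order.
By locality and flatness, flags joined by a non-exceptional edge have the same
sequence. Every flag with a sequence is connected by such edges to an end flag, so
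every sequence is a path in the diagram.
Let the exceptional edge have rank $c$, where $1\le c\le d-2$.
By duality we may assume that its neighbors have rank $c+1$.
Its two flags have different mirrors in rank $c-1$, since $p_{c-1}\ge3$.

\emph{The exceptional edge is a turn.}
The sequences of its two flags are paths that differ only in the $c$th term.
As the diagram has no cycle, this is an end term, so $c=1$.
Counting edges gives $k=q(d-1)$ with $q\ge2$.

\emph{The exceptional edge is an end edge.}
The mirror of the end flag in rank $c-1$ is not in the sequence of the next flag,
and for $c\ge2$ it is adjacent to the $(c-1)$th term.
That term has $c-2$ terms before it and $d-c\ge2$ after it.
Since $K$ has type $A$, $B$ or $D$, we must have $c\le3$.
Counting edges gives $k=q(d-1)+2-c$ with $q\ge1$.

In all cases $k$ satisfies condition (c) of Theorem~\ref{thm:few}.

\section{Constructions}
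We use the connected sum of polytopes \cite{RG}, carried out symmetrically.
Similar insertions are used in \cite{SSW} to prescribe automorphism groups.

\begin{clm}\label{cap}
Let $W$ be any group of symmetries of a $d$-polytope $P$, and $F$ a simplex facet
with stabilizer $W_F$. Let $W_F$ act by symmetries on a $d$-polytope $Q$,
preserving a simplex facet and permuting its vertices as it permutes those of $F$.
Then projective copies of $Q$ can be glued onto the facets in the orbit of $F$ to
give a $W$-invariant convex polytope, in which only the glued facets disappear.
The number of flag orbits of $W$ increases by $(\fl(Q)-2\,d!)/\abs{W_F}$.
\end{clm}
\begin{proof}
Put the centroid of $F$ at the origin, with $F\subset\{x_d=0\}$ and
$P\subset\{x_d\le0\}$. Place a $W_F$-invariant affine copy of $Q$ in $\{x_d\ge0\}$
with $F$ as its given facet. Apply $x\mapsto x/(1+\lambda x_d)$ to this copy, and
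take the images of the result under $W$.
As $\lambda\to\infty$, the new vertices approach the centroids of the glued facets.
Each facet inequality $\langle u,x\rangle\le1$ of $Q$, other than that of $F$,
becomes $\langle u,x\rangle+\lambda x_d\le1$.
So for large $\lambda$, each remaining facet of $P$ or of a copy of $Q$ has all
other vertices strictly beneath it. These facets close up along their ridges, so
they are all the facets of the convex hull.
The count follows by summing flags over facets.
\end{proof}

Let $\Delta$ be a regular $(m-1)$-simplex centered at the origin, with $m\ge3$.
An $m$-dimensional \emph{tower} is the convex hull of layers
$\lambda_i\Delta\times\{i\}$, $0\le i\le n$. Here the sequence $\lambda_i$ is
strictly concave and positive, except that an end layer may be a point, called an
\emph{apex}. The \emph{index} of the tower is $2n$ minus the number of apexes.
Under the symmetric group $S_m$, an end facet contributes one flag orbit, the
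simplices at an apex contribute $m$, and the prisms between two simplex layers
contribute $2(m-1)$. So a tower of index $j$ has
\[
2+j(m-1)
\]
flag orbits under $S_m$. For each $j\ge1$ there is a tower of index $j$ whose
bottom is a facet, and one whose top is an apex.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:few}]
Let $d\ge6$. Cut corners off the $d$-cube in one of four ways:
\begin{enumerate}[label=(\roman*)]
\item alternate corners, as far as the neighboring vertices;
\item all corners, as far as the midpoints of the edges;
\item all corners, slightly;
\item alternate corners, slightly.
\end{enumerate}
Let $W$ be $D_d$ in cases (i) and (iv), and $B_d$ in the others.
There is one orbit of $2d$ \emph{large} facets, which are the same objects in
dimension $d-1$, and one orbit of simplices with stabilizer $S_d$.
So the number of flag orbits of $W$ increases by one with each dimension.
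In dimension three it is $1,2,3,4$, and hence in dimension $d$ it is
$d-2,d-1,d,d+1$. (Case (i) is the demicube; compare \cite[409--411]{CBG}.)
Gluing towers of index $j$ onto the simplices adds $j(d-1)$ orbits.
This yields every $k$ satisfying (c), with no upper limit.

It remains to check that $\Gamma(P)=W$.
The large facets have more vertices than the others, and two of them are disjoint
only if they are opposite. This gives a homomorphism $\Gamma(P)\to B_d$.
An element of its kernel fixes all intersections of large facets.
These include a chain of faces of dimensions $3,\dots,d-1$, and the six remnants of
squares on the three-dimensional one. So the element fixes a flag and is trivial.
In cases (i) and (iv), $d$ pairwise non-opposite large facets meet exactly when
their corner is uncut, so the image lies in $D_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $q\ge1$. Start with a $d$-dimensional tower of index $q$ whose top is an apex,
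with $W=S_d$. Alternatively, start with a mirror-symmetric tower of index $2q$ with
two apexes, with $W=S_d\times\mathbb Z_2$.
The number of flag orbits of $W$ is $q(d-1)+2$ or $q(d-1)+1$, respectively.
A facet $F$ at the top apex is a simplex with stabilizer $S_{d-1}$.

Let $T$ be a $(d-1)$-dimensional tower of index $j\ge3$ with bottom facet $T_0$,
and let $Q$ be a pyramid over $T$. Then
$\fl(Q)=(d+1)\bigl(2+j(d-2)\bigr)(d-1)!$.
Use Claim~\ref{cap} to glue the pyramid over $T_0$ to $F$.
On the resulting polytope $P$, the number of flag orbits of $W$ is
\begin{equation}\label{values}
q(d-1)+j(d+1)(d-2)+c,\qquad c\in\{3,4\}.
\end{equation}

The copies of $T$ are the only facets of $P$ with more than $2d-2$ vertices, and
$W$ is transitive on them. The vertices of $T_0$ have valence greater than $d$
in $P$, whereas every other simplex facet of $T$ contains a top vertex, of
valence $d$. So the stabilizer of $T$ in $\Gamma(P)$ preserves $T_0$.
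It acts faithfully on $T_0$, and thus has order at most $(d-1)!$.
Hence $\Gamma(P)=G(P)=W$.

Modulo $d-1$, the number \eqref{values} is $c-2j$.
The values $3\le j\le2+d/2$ therefore give every residue.
Varying $q$, we obtain every
\[
k\ge(d-1)+(2+d/2)(d+1)(d-2)+4=(d^3+3d^2-4d-2)/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:count}]
For a small constant $\varepsilon>0$, Theorem~\ref{thm:cong} excludes every
$k\le\varepsilon d^3$ congruent to $\lfloor(d-1)/4\rfloor$ modulo $d-1$.
With Theorem~\ref{thm:many}, this proves the first statement.
Theorem~\ref{thm:cong} also allows only $O\bigl((n/d)(1+n/d^2)\bigr)$ values up
to $n$. The cut cubes supply $\Omega(n/d)$ values, which suffices when $n=O(d^2)$.
For larger $n$, take $3\le j\le n/(2d^2)$ in \eqref{values}.
This gives $\Omega(n/d^2)$ residue classes, with $\Omega(n/d)$ values up to $n$ in
each.
\end{proof}

\section{Conclusion}
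The range of Theorem~\ref{thm:few} has the right order for every large $d$, since
\eqref{values} with $j=c=3$ and $q=1$ gives a value near $3d^2$ that is congruent
to $-3$. For odd $d$ the range is optimal up to the term $Ad$.
Consider the convex hull of the $0/1$-vectors of length $d+1$ with three ones, whose
group is $S_{d+1}$ for $d\ge6$. Its facets are its own analogue in dimension $d-1$
and rectified simplices with $d-2$ flag orbits.
So it has $\binom{d-1}2$ flag orbits, and this number is congruent to $(d-1)/2$.

The problems of Cunningham and Pellicer are thus answered, for large $d$, outside
the interval from $d^2/2-O(d)$ to $d^3/2+O(d^2)$.
Inside it we have counted the values that occur only up to a constant factor.
Finding them exactly, or finding the leading constant in the largest missing value,
would require sharp constants in Claim~\ref{atone}.
We have not computed how large $d$ must be in Theorem~\ref{thm:few}.
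Some restriction is needed, as Gosset's $4_{21}$ has three flag orbits in dimension
eight \cite{two}. We have also not treated tilings, for which the two-orbit case is
settled in \cite{two}.

\end{document}
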